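# Approximate transitivity (AT) of squares, for commuting matrices and finite extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Handelman showed that squaring the terms of an ergodic sequence of hemicirculant matrices yields an approximately transitive (AT) action. We prove this, with the same trace formula, for every ergodic sequence of commuting matrices. We also prove a version without matrices: every ergodic finite-to-one, or merely measure-preserving, extension of an AT action of **Z** or **R** has AT tensor square. Hence finite index subfactors of type III₀ ITPFI factors have ITPFI tensor squares. In the opposite direction, we give an AT(2) action with no AT tensor power, and for each $n\ge2$ a circulant sequence of size $n$ that is not AT($n-1$).

## Introduction

Let $G$ be $\mathbf Z$ or $\mathbf R$, acting nonsingularly on a standard measure space $Y$. We regard $L^1(Y)$ as a space of measures, on which finite measures on $G$ act by convolution. The action is AT($r$) if, given finitely many $f_i\in L^1(Y)^+$ and $\epsilon>0$, there are $h_1,\dots,h_r\in L^1(Y)^+$ and finite positive measures $\lambda_{il}$ on $G$ with $\|f_i-\sum_l\lambda_{il}*h_l\|<\epsilon$. Property AT(1) is the approximate transitivity of Connes and Woods [CW1]. It implies ergodicity and passes to factors.

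For $G=\mathbf Z$ we use the dimension spaces of Giordano and Handelman [GH]. Give $A=\mathbf R[x^{\pm1}]$ the coefficientwise order and the $l^1$ norm. The norm of a matrix over $A$ is the largest $l^1$ norm of a column. A matrix over $A^+$ is *stochastic* if its column sums at $x=1$ are $1$. Sequences $(M_j)$ will always consist of stochastic square matrices of one size, and $M_{k,N}=M_{N-1}\cdots M_k$.

The *dimension space* of $(M_j)$ is the completion of the direct limit $\lim M_j\colon A^n\to A^n$. Its elements include the classes $[v,k]=[M_kv,k+1]$, of norm $\lim_N\|M_{k,N}v\|$, and the classes of positive columns are dense in its positive cone. It is $L^1(Y)$ for a $\mathbf Z$-space $Y$, with the generator acting as $x$. We use two standard criteria (see [GH]).

**(E)** The sequence is ergodic if and only if, for every $k$, the differences between the columns of $M_{k,N}(1)$ tend to $0$ as $N\to\infty$.

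**(F)** The sequence is AT($r$) if and only if, for every $k$ and $\epsilon>0$ and all large $N$, there are matrices $V,W$ over $A^+$, of sizes $n\times r$ and $r\times n$, with $\|M_{k,N}-VW\|<\epsilon$.

Criterion (E) says that the bounded invariant functionals are constant. For (F), apply the definition to the classes $[e_i,k]$ and approximate the $h_l$ by positive columns at a common level.

A matrix is *hemicirculant* if it is an $A$-linear combination of the permutation matrices in the regular representation of a finite abelian group. Handelman [H, Theorem 1.3] proved that if $(M_j)$ is an ergodic hemicirculant sequence and all $f(j)\ge2$, then $(M_j^{f(j)})$ is AT. He also identified $(M_j^2)$ with a sequence of traces, and with $(M_j\otimes M_j)$ [H, Lemma 3.1]. The proofs use the characters of the group as common eigenvectors.

Other work concerns particular systems. With $P$ a cyclic permutation matrix, $(\frac12(I+x^{2^j}P))$ is AT [DQ, GHM], while $(\frac12(I+x^{5^j}P))$ in size two is not [GH]. Finite extensions need not preserve AT [DQ, GH]. Munteanu found a zero entropy system that is AT($r$) for no $r$ [M1], and proved AT for the flows of certain fixed point factors [M2].

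*Statement of results.* Section 1 replaces "hemicirculant" by "commuting" in Handelman's theorem (Theorem 1.3). The matrices need not be diagonalizable, and their eigenvectors may depend on $x$.

Section 2 generalizes the theorem dynamically. A hemicirculant sequence gives an extension of an AT system by a finite abelian group, with a cocycle of product type. We remove all three restrictions: if $Y$ is any ergodic measure-preserving extension of an AT action of $\mathbf Z$ or $\mathbf R$, then $Y^{\otimes k}$ is AT for every $k\ge2$ (Theorem 2.4).

One might now hope that every ergodic sequence of bounded size has AT tensor square. Section 3 disproves this in size two, for all tensor powers at once (Theorem 3.3). It also shows that the exponent $2$ is sharp in the strongest sense: in size $n$, the sequence $(\frac12(I+x^{3^j}P))$ is not AT($n-1$) (Theorem 3.2). It was conjectured in [H, Section 4] that this sequence is not AT, or even not AT(2).

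Section 4 gives the consequence for subfactors.

## 1 Commuting matrices

Let $\tau$ be the flip on $A^n\otimes_AA^n$. For an $n\times n$ matrix $M$, put
$$\delta(M)=\|(M\otimes M)(1-\tau)\|=\max_{i,j}\sum_{a,b}\|M_{ai}M_{bj}-M_{aj}M_{bi}\|.$$
This replaces the products of distinct eigenvalues in [H, Lemma 1.2]. The cancellation in (i) below is that of Karlin and McGregor [KM]. In size two, (i) and the case $K=I$ of (ii) are noted in [H, Section 2].

**Lemma 1.1.**

(i) *If $(M_j)$ is ergodic, then $\delta(M_{k,N})\to0$ as $N\to\infty$, for every $k$.*

(ii) *For all $n\times n$ matrices $M,K$ over $A$, $\ \|MKM-\operatorname{tr}(KM)M\|\le n\,\delta(M)\|K\|$.*

(iii) *If $KM=MK$, then $\|KM\otimes M-M\otimes KM\|\le2\delta(M)\|K\|$.*

*Proof.* (i) The idempotent $(1-\tau)/2$ commutes with every $M\otimes M$, so $\delta/2$ is submultiplicative. The terms with $a=b$ in the formula for $\delta$ vanish. Thus for stochastic $M$,
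$$\tfrac12\delta(M)\le1-\min_{i,j}\sum_aM_{ai}(1)M_{aj}(1).$$
By (E), this is at most $1-1/(2n)$ for $M=M_{k,N}$ with $N$ large. Apply this to consecutive blocks.

(ii) The $(a,j)$ entry of the difference is $\sum_{i,b}K_{ib}(M_{ai}M_{bj}-M_{aj}M_{bi})$. Sum the norms over $a$, and use $\sum_{i,b}\|K_{ib}\|\le n\|K\|$.

(iii) Both matrices lie within $\delta(M)\|K\|$ of
$$(M\otimes M)\tau(K\otimes I)=(I\otimes K)(M\otimes M)\tau.\qquad\bullet$$

The next lemma takes the place of the common eigenvectors.

**Lemma 1.2.** *Let $E,E'$ be ergodic dimension spaces. Suppose that $\Phi_a\colon E\to E'$ and $\Psi_a\colon E'\to E$, $1\le a\le n$, are bounded positive $A$-module maps with $\sum\Psi_a\Phi_a=1$ and $\sum\Phi_a\Psi_a=1$. Then a positive multiple of some $\Phi_a$ is an isomorphism of dimension spaces.*

*Proof.* An operator on $L^1$ lying between $0$ and the identity is multiplication by a function. If it commutes with an ergodic action, that function is constant. Hence $\Psi_a\Phi_a=c_a$ and $\Phi_a\Psi_a=c_a'$ are scalars.

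Choose $a$ with $c_a>0$. From $c_a\Phi_a=\Phi_a\Psi_a\Phi_a=c_a'\Phi_a$ we get $c'_a=c_a$, so $\Phi_a$ is an order isomorphism. The functional $f\mapsto\int\Phi_af$ is invariant, and so is a multiple of the integral. After rescaling, $\Phi_a$ is therefore isometric. $\bullet$

We construct the maps as follows. For sequences indexed by $i$, write $\sim$ if the norms of the differences are summable. For expressions linear in $v$, write $\approx$ if they differ by at most $\epsilon_i\|v\|$, where $\epsilon_i\to0$.

Let $E$ be the dimension space of $(C_i)$. Suppose that $\phi_i\colon A^n\to E'$ are uniformly bounded positive module maps with $\phi_{i+1}C_i\sim\phi_i$. Then
$$\Phi[v,k]=\lim_i\phi_i(C_{k,i}v)$$
defines a bounded positive module map $E\to E'$, and $\Phi[v,i]\approx\phi_i(v)$. Two bounded maps satisfying $\Phi[v,i]\approx\Phi'[v,i]$ are equal, because $[v,k]=[C_{k,i}v,i]$ for all $i\ge k$.

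**Theorem 1.3.** *Let $(M_j)$ be an ergodic sequence of commuting $n\times n$ matrices. Then $(M_j^{f(j)})$ is AT whenever $f(j)\ge2$ for all $j$.*

*Moreover, let $B_i=M_{n(i),n(i+1)}$ be any telescoping with $\sum\delta(B_i)<\infty$, and put $t_i=\operatorname{tr}(B_{i+1}B_i)$. Then:*

(a) *$\sum|t_i(1)-1|<\infty$, and $(M_j^2)$ is isomorphic to the AT sequence $(t_i/t_i(1))$, with finitely many terms omitted if necessary;*

(b) *$(M_j\otimes M_j)$ is isomorphic to $(M_j^2)$.*

*Proof.* Such telescopings exist by Lemma 1.1(i). All the sequences below are ergodic by (E).

(a) Lemma 1.1(ii) and commutativity give
$$t_iB_i\sim B_{i+1}B_i^2,\qquad t_iB_{i+1}\sim B_{i+1}^2B_i.\tag{1}$$
Taking a column sum at $x=1$ shows that $t_i(1)\sim1$. So (1) also holds with $t_i/t_i(1)$ in place of $t_i$.

Let $E$ and $E'$ be the dimension spaces of $(B_i^2)$ and $(t_i/t_i(1))$. The relations (1) are exactly the conditions needed to define $\Phi_a\colon E\to E'$ and $\Psi_a\colon E'\to E$ by
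$$\Phi_a[v,i]\approx[(B_iv)_a,\,i],\qquad \Psi_a[p,i]\approx[pB_ie_a,\,i+1].$$
Then
$$\sum_a\Psi_a\Phi_a[v,i]\approx[B_i^2v,i+1]=[v,i],\qquad \sum_a\Phi_a\Psi_a[p,i]\approx[t_ip,i+1]\approx[p,i].$$
Lemma 1.2 proves (a).

In particular, (F) shows that $M_{k,N}^2$ is close to a column-row product $VW$ for large $N$. The product of the $M_j^{f(j)}$ over $k\le j<N$ is $RM_{k,N}^2$ with $R$ stochastic, so it is at least as close to $(RV)W$. This proves the first assertion.

(b) Let $E''$ be the dimension space of $(B_i\otimes B_i)$. Lemma 1.1(i) and (iii), applied to the products $B_{i,N}$, give $[B_iv\otimes w,i]=[v\otimes B_iw,i]$, and the same identity holds at every level. Hence $[B_i^2v\otimes e_a,i+1]=[v\otimes e_a,i]$, and
$$\Psi'_a[v,i]=[v\otimes e_a,i]$$
defines a map $E\to E''$. Lemma 1.1(iii) also gives $B_{i+1}^2B_i\otimes B_i\sim B_{i+1}B_i\otimes B_{i+1}B_i$. This allows us to define $\Phi'_a\colon E''\to E$ by
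$$\Phi'_a[v\otimes w,i]\approx[(B_iw)_aB_iv,\,i+1].$$
Now $\sum_a\Psi'_a\Phi'_a[v\otimes w,i]\approx[B_iv\otimes B_iw,i+1]=[v\otimes w,i]$. By Lemma 1.1(ii),
$$\sum_a\Phi'_a\Psi'_a[v,i]\approx[\operatorname{tr}(B_i)B_iv,\,i+1]\approx[v,i].$$
Apply Lemma 1.2 again. $\bullet$

*Remark.* The description of automorphisms in [H, Theorem 1.3(b)] extends as well. Let $K$ commute with every $M_j$, and put $\theta=\sum_b\Phi_bK\Psi_b$. Then $\theta[p,i]\approx[\operatorname{tr}(KB_{i+1}B_i)p,\,i+1]$, and Lemma 1.1(ii) gives $\theta\Phi_a=\Phi_aK$. So $\theta$ is the map induced by $K$ on $E'$.

**Examples.** The theorem applies to ergodic sequences of polynomials, with coefficients in $A$, in one fixed matrix. It also applies to central elements of $AH$ for a nonabelian finite group $H$, and to $A$-linear combinations of the adjacency matrices of a commutative association scheme.

## 2 Tensor products and extensions

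For $G$-spaces $Y_1,\dots,Y_k$, let $L^\infty(Y_1\otimes\dots\otimes Y_k)$ be the algebra of bounded functions on $\prod Y_r$ that are invariant under $\{(t_r)\in G^k:\sum t_r=0\}$. The group $G$ acts through any one coordinate. For flows this is the joint flow, which computes the flow of weights of a tensor product [CT]; see also [BV].

For $G=\mathbf Z$ this agrees with the tensor product of [H]. Indeed, a bounded functional on the dimension space of $(M_j\otimes N_j)$ is the same thing as a bounded bilinear form $\beta$ on $L^1(Y_1)\times L^1(Y_2)$ with $\beta(xf,f')=\beta(f,xf')$. Such forms are given by the invariant functions just described.

An extension $Y\to X$ is *measure-preserving* if the measure class of $Y$ has a disintegration over $X$ into probability measures $\nu_x$ with $g\nu_x=\nu_{gx}$. As usual, we discard a null set so that this holds for all $g$ and $x$. Finite-to-one extensions qualify, using normalized counting measures. So do skew products by arbitrary cocycles into a compact group, or into the automorphism group of a probability space.

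Fix an AT space $X$ and an ergodic measure-preserving extension $Y$. By [CW2, Section 3], $X$ is the Poisson boundary of a time-dependent random walk. This means that there is a product probability space $\Omega=\prod_{j\ge0}(G,\mu_j)$, with coordinates $g_j$ and sums $S_n=g_0+\dots+g_{n-1}$, such that $X$ is the quotient of $G\times\Omega$ defined by
$$\bigcap_n\mathcal F_n,\qquad\mathcal F_n=\sigma(g+S_n,g_n,g_{n+1},\dots).$$
Here $g\in G$ has a law equivalent to Haar measure, and $G$ acts by translating $g$. By equivariance, the quotient map has the form $(g,\omega)\mapsto g\,b(\omega)$.

Let $\Sigma$ be the probability space of pairs $(\omega,y_0)$, where $y_0$ has law $\nu_{b(\omega)}$ given $\omega$. Put
$$y_n=(-S_n)y_0,\qquad \mathcal T_n=\sigma(y_n,g_n,g_{n+1},\dots),\qquad\mathcal G=\sigma(g_0,g_1,\dots).$$
Thus $y_n=g_ny_{n+1}$, a form of Tsirelson's equation [Y], and $\mathcal T_n=\sigma(g_n)\vee\mathcal T_{n+1}$.

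**Lemma 2.1.** *The vector $(g_0,\dots,g_{n-1})$ is independent of $\mathcal T_n$, and $\bigcap\mathcal T_n$ is trivial.*

*Proof.* The point $b_n=(-S_n)b(\omega)=(-g-S_n)\,g\,b(\omega)$ is $\mathcal F_n$-measurable and does not depend on $g$. So it is a function of $g_n,g_{n+1},\dots$. Given $\omega$, the law of $y_n$ is $\nu_{b_n}$. This proves independence.

Put $x=g\,b(\omega)$ and $y=gy_0$. Given $(g,\omega)$, the law of $y$ is $\nu_x$. Hence for bounded functions $\phi(g,\omega)$ and $f(y)$,
$$\mathbf E(\phi f(y)\mid\mathcal F_n\vee\sigma(y))=\mathbf E(\phi\mid\mathcal F_n)f(y)\longrightarrow\mathbf E(\phi\mid x)f(y).$$
It follows that $\bigcap(\mathcal F_n\vee\sigma(y))=\sigma(y)$. Since $\mathcal T_n\subset\mathcal F_n\vee\sigma(y)$, every bounded $\bigcap\mathcal T_n$-measurable function has the form $f(gy_0)$. It does not depend on $g$, so $f$ is invariant and hence constant. $\bullet$

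For a finite interval $I=[m,n)$, Lemma 2.1 gives a product decomposition $\Sigma=\Sigma_I\times\Sigma'_I$. We write points as $(a,s)$, where $a=(g_j)_{j\in I}$, and $s$ consists of $y_n$ and the remaining $g_j$. Let $\tau_I$ be the exchange
$$(a,s,a',s')\mapsto(a',s,a,s')$$
on $\Sigma^2$, and also the unitary it induces. The notation $I\to\infty$ means $\min I\to\infty$.

Call a function $v$ on $\Sigma$ of modulus one *admissible* if it has the following two properties.

1. For every $n$, it is the product of a $\mathcal G$-measurable function and a $\mathcal T_n$-measurable function $v_n$, both of modulus one.
2. $\|\tau_I(v\otimes v)-v\otimes v\|_2\to0$ as $I\to\infty$.

The next proof combines the swap test for product states (see [HM]) with the triviality at infinity of factor representations [P].

**Lemma 2.2.** *Let $k\ge2$. Suppose that $F\in L^2(\Sigma^k)$ is fixed by every $\tau_I$ acting on any two coordinates. Then $F$ lies in the closed span of the spaces $v^{\otimes k}L^2(\mathcal G^{\otimes k})$, with $v$ admissible.*

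*Proof.* Let $L$ be the complex space $L^2(\Sigma)$. Put $\mathcal A_I=B(L^2(\Sigma_I))\otimes1$, and let $\mathcal M$ be the von Neumann algebra generated by all the $\mathcal A_I$. It contains $L^\infty(\mathcal G)$. We have $\tau_I\in\mathcal A_I\bar\otimes\mathcal A_I$, and the algebras of disjoint intervals commute. Let $\Pi$ be the projection onto the vectors of $L\otimes L$ fixed by all $\tau_I$.

*Reduction to factors.* For $c\in\mathcal A_I$, conjugation by $\tau_I$ gives $\Pi(c\otimes1)\Pi=\Pi(1\otimes c)\Pi$. By weak continuity this holds for all $c\in\mathcal M$. For a central projection $z$, both $z\otimes1$ and $1\otimes z$ commute with $\Pi$, so $(z\otimes1)\Pi=(1\otimes z)\Pi$. Thus $\Pi\le\sum z_l\otimes z_l$ for every partition of $1$ into central projections.

If $\xi,\eta$ lie under the nonatomic part of the centre, it follows that $\|\Pi(\xi\otimes\eta)\|\le\max_l\|z_l\xi\|\,\|\eta\|$, which can be made arbitrarily small. Consequently
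$$\Pi\le\sum_{z\in\Lambda}z\otimes z,$$
where $\Lambda$ is the set of minimal central projections with $\Pi(z\otimes z)\ne0$. Applying this to the coordinate pairs $(1,r)$ gives $F\in\bigoplus_{z\in\Lambda}(zL)^{\otimes k}$. It remains to show that each $z\in\Lambda$ has $zL=vL^2(\mathcal G)$ for an admissible $v$.

*Distant exchanges.* A weak cluster point of $\tau_I(z\otimes z)$ as $I\to\infty$ commutes with every $\mathcal A_J\bar\otimes\mathcal A_J$. It is therefore central in the factor $z\mathcal M\bar\otimes z\mathcal M$. It fixes the nonzero range of $\Pi(z\otimes z)$, so it is the identity. Since the $\tau_I$ are unitary,
$$\tau_I\to1\quad\text{strongly on }zL\otimes zL.\tag{2}$$

*Rank one.* Take $\xi,\eta,\zeta\in zL$ with $\|\zeta\|=1$, and put $\phi=\xi\bar\eta$. By (2), the function $\phi\otimes|\zeta|^2=(\xi\otimes\zeta)\overline{(\eta\otimes\zeta)}$ is asymptotically $\tau_I$-invariant in $L^1$. Integrating out $(a',s')$ gives
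$$\big\|\phi-\mathbf E(\phi\mid s)\,\mathbf E(|\zeta|^2\mid a)\big\|_1\to0.$$
The two conditional expectations are independent, and the second tends to $1$ in $L^1$ by Lemma 2.1. Hence $\|\phi-\mathbf E(\phi\mid s)\|_1\to0$ as $m\to\infty$, uniformly in $n$. For fixed $m$, Lemma 2.1 gives $\mathbf E(\phi\mid s)\to\mathbf E(\phi\mid g_0,\dots,g_{m-1})$ as $n\to\infty$. Therefore $\xi\bar\eta$ is $\mathcal G$-measurable for all $\xi,\eta\in zL$.

Since $z$ commutes with $\mathcal A_{[0,n)}$, we have $zL=L^2(\Sigma_{[0,n)})\otimes L_n$ for a subspace $L_n\subset L^2(\mathcal T_n)$. The essential union of the supports of elements of $zL$ thus belongs to every $\mathcal T_n$, and so is $\Sigma$. Each such element has $\mathcal G$-measurable modulus, and $zL$ is a closed $L^\infty(\mathcal G)$-module. By normalizing and patching we obtain $v\in zL$ with $|v|=1$. Then $zL=vL^2(\mathcal G)$.

For almost every $a\in\Sigma_{[0,n)}$, the slice $v(a,\cdot)$ has modulus one and lies in $L_n\subset vL^2(\mathcal G)$. This gives property 1, and (2) gives property 2. $\bullet$

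We now extract a compact abelian group and a cocycle of product type.

**Lemma 2.3.** *There are a compact metrizable abelian group $H$, integers $0=n(0)<n(1)<\cdots$, and $H$-valued random variables $u_i,\psi_i$ on $\Sigma$ such that:*

(i) *$u_i$ is $\mathcal T_{n(i)}$-measurable, Haar distributed, and independent of $\mathcal G$;*

(ii) *$\psi_i$ is a function of $a_i=(g_j)_{n(i)\le j<n(i+1)}$, and $u_i=\psi_i+u_{i+1}$;*

(iii) *every admissible function is a $\mathcal G$-measurable multiple of $\alpha(u_0)$ for some $\alpha\in\hat H$.*

*Proof.* The admissible functions form a group $\mathcal U$. It contains the group $\mathcal U_0$ of $\mathcal G$-measurable functions of modulus one. For $v\in\mathcal U$, the function
$$\bar v\,\mathbf E(v\mid\mathcal G)=\bar v_n\,\mathbf E(v_n\mid g_n,g_{n+1},\dots)$$
is $\mathcal T_n$-measurable for every $n$, hence constant. So either $v\in\mathcal U_0$ or $\mathbf E(v\mid\mathcal G)=0$. In particular, distinct cosets are orthogonal, and $\Gamma=\mathcal U/\mathcal U_0$ is countable.

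Since $\mathcal U_0$ is divisible, there is a homomorphic section $\alpha\mapsto v_\alpha$ from $\Gamma$ to $\mathcal U$. Put $H=\hat\Gamma$, and define $u\colon\Sigma\to H$ by $\alpha(u)=v_\alpha$. Then $u$ is Haar distributed, is independent of $\mathcal G$, and has the property in (iii). These properties survive the addition of a $\mathcal G$-measurable function to $u$. We use this freedom to obtain (ii).

Let $|\cdot|$ be the distance to $0$ in a bounded invariant metric on $H$. Property 2 for the $v_\alpha$ shows that
$$\epsilon_I:=\mathbf E\,|u(a,s)-u(a',s)-u(a,s')+u(a',s')|\to0\quad\text{as }I\to\infty.$$
Choose $I_i=[n(i),n(i+1))$ with $\sum\epsilon_{I_i}<\infty$. For a suitable fixed $s'$, the function $\psi_i(a)=u(a,s')$ on $\Sigma_{I_i}$ satisfies
$$\mathbf E\,|u(a,s)-u(a',s)-\psi_i(a)+\psi_i(a')|\le\epsilon_{I_i}.$$

Let $(a_i^*)$ be an independent copy of $(a_i)$. Let $u^{[i]}$ be $u$ with $a_0,\dots,a_{i-1}$ replaced by $a_0^*,\dots,a_{i-1}^*$, the coordinates in $\mathcal T_{n(i)}$ being unchanged. Put
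$$w_i=u^{[i]}+\sum_{l<i}\big(\psi_l(a_l)-\psi_l(a_l^*)\big).$$
Then $\mathbf E|w_{i+1}-w_i|\le\epsilon_{I_i}$. So for almost every choice of $(a_i^*)$, the sequence $w_i$ converges almost surely. For almost every choice, property 1 also shows that every $w_i-u$ is $\mathcal G$-measurable.

Fix a choice with both properties, and put $u_0=\lim w_i$ and $u_i=u_0-\sum_{l<i}\psi_l$. For $i'\ge i$, the variable $w_{i'}-\sum_{l<i}\psi_l$ is $\mathcal T_{n(i)}$-measurable. Hence so is $u_i$. $\bullet$

The last two steps of the next proof adapt the argument of [H, Section 1] to compact $H$.

**Theorem 2.4.** *Let $Y$ be an ergodic measure-preserving extension of an AT action of $\mathbf Z$ or $\mathbf R$. Then $Y^{\otimes k}$ is AT for every $k\ge2$. In particular, this holds for every ergodic finite-to-one extension.*

*Proof.* *Reduction to $G\times H$.* Use superscripts $r=1,\dots,k$ for the coordinates of $\Sigma^k$, and put $U_i=\sum_ru_i^r$. For $F\in L^\infty(Y^{\otimes k})$, the function $F(t_1y_n^1,\dots,t_ky_n^k)$ depends on $(t_r)$ only through $g=\sum t_r$. Call it $F_n(g)$. The map $F\mapsto F_0$ is a normal equivariant embedding into $L^\infty(G\times\Sigma^k)$, and
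$$F_0(g)=F_n\Big(g+\sum_rS_n^r\Big).\tag{3}$$
By (3), $F_0(g)$ is fixed by all exchanges, for almost every $g$. By Lemmas 2.2 and 2.3, it is measurable with respect to $\mathcal G^{\otimes k}\vee\sigma(U_0)$.

Define positive equivariant contractions $\Theta_i\colon L^1(G\times H)\to L^1(Y^{\otimes k})$ by
$$\langle\Theta_iw,F\rangle=\mathbf E\int_Gw(g,U_i)F_{n(i)}(g)\,dg.$$
Let $\rho_i$ be the law of $(S_{n(i+1)}-S_{n(i)},-\psi_i)$ on $G\times H$. Independence, (3) and Lemma 2.3(ii) give
$$\Theta_iw=\Theta_{i+1}(w*\rho_i^{*k}).\tag{4}$$

The increasing union of the cones $\Theta_i(L^1(G\times H)^+)$ is dense in $L^1(Y^{\otimes k})^+$. To see this, write a positive element as $F\mapsto\mathbf E\int\phi F_0\,dg$, with $\phi\in L^1(G\times\Sigma^k)^+$. We may replace $\phi$ by its conditional expectation given $g$, $\mathcal G^{\otimes k}$ and $U_0$. With a small error, we may then assume that $\phi$ depends only on $g$, $U_0$ and the blocks $a_l^r$ with $l<i$. Change variables from $(g,U_0)$ to $(g+\sum_rS^r_{n(i)},U_i)$ and integrate out these blocks. The result has the form $\Theta_iw$ with $w\ge0$.

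*Decay of products.* For a measure $\rho$ on $G\times H$ and $\alpha\in\hat H$, let $\lambda_\alpha(\rho)$ be the projection of $\bar\alpha\rho$ to $G$. This is multiplicative under convolution. Write $\rho_{i,N}=\rho_i*\dots*\rho_{N-1}$. We claim that for $\alpha\ne\beta$,
$$\|\lambda_\alpha(\rho_{i,N})*\lambda_\beta(\rho_{i,N})\|\to0\quad\text{as }N\to\infty.\tag{5}$$
Put $\chi=\alpha\bar\beta$ and $\psi=\psi_i+\dots+\psi_{N-1}$. Then $|\mathbf E\chi(\psi)|=|\mathbf E(\chi(u_i)\mid\mathcal T_{n(N)})|$, which tends to $0$ by Lemma 2.1. Symmetrizing over two independent samples bounds the norm in (5) by
$$\tfrac12\mathbf E|\chi(\psi)+\chi(\psi')|\le\Big(\frac{1+|\mathbf E\chi(\psi)|^2}2\Big)^{1/2}.$$
This is less than $3/4$ for large $N$. Multiplying over consecutive blocks proves (5).

*Factorization.* Fix $i$, $\epsilon>0$, and finitely many $w\in L^1(G\times H)^+$. Choose $e\in L^1(G)^+$ and a nonnegative trigonometric polynomial $\kappa$ on $H$ such that $\|w*e*\kappa*\kappa-w\|<\epsilon$ for each $w$. We regard $e$ and $\kappa$ as measures on $G\times H$ carried by the two factors. With $\rho=\rho_{i,N}$, put
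$$V=e*\kappa*\rho^{*(k-1)},\qquad W=\sum_\alpha\hat\kappa(\alpha)\,\lambda_\alpha(w)*\lambda_\alpha(\rho).$$
Then $V\in L^1(G\times H)^+$ does not depend on $w$. Also $W\in L^1(G)^+$, because it is the value at $0\in H$ of $w*\kappa*\rho$. We have
$$\lambda_\beta(W*V)=\sum_\alpha\hat\kappa(\alpha)\hat\kappa(\beta)\;e*\lambda_\alpha(w)*\lambda_\alpha(\rho)*\lambda_\beta(\rho)^{*(k-1)}.$$
The term with $\alpha=\beta$ is $\lambda_\beta(w*e*\kappa*\kappa*\rho^{*k})$. Since $k\ge2$, the other terms tend to $0$ by (5). Only finitely many $\alpha,\beta$ occur, so $\|W*V-w*\rho^{*k}\|<2\epsilon$ for large $N$. By (4),
$$\|\Theta_iw-W*\Theta_NV\|<2\epsilon$$
for each of the given $w$. Together with density, this proves AT. $\bullet$

**Example.** Let $H$ be any finite group, and let $(M_j=\sum_hq_{hj}m_h)$ be an ergodic sequence, where $m$ is the left regular representation. Right translations act on the dimension space, and the fixed part is the dimension space of $(\sum_hq_{hj})$. So we have a finite extension of an AT system, and $(M_j\otimes M_j)$ is AT even if the $M_j$ do not commute.

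## 3 Sequences that are not AT

Both main examples use lacunary exponents. We first lift approximate factorizations to the level of digits.

Fix $k$. Suppose that for $j\ge k$ the entries of the $n\times n$ matrix $M_j$ are polynomials of degree at most $d$ in $x^{g(j)}$, where
$$g(j)>2d\sum_{k\le i<j}g(i).\tag{6}$$
Define a Markov chain with $s_k$ uniform. Given $s_j$, let $(s_{j+1},\omega_j)=(s,m)$ with probability equal to the coefficient of $x^{mg(j)}$ in $(M_j)_{s,s_j}$. For $N>k$, let $\mathbf P$ be the law of $(s_k,s_N,\omega)$, where $\omega=(\omega_j)_{k\le j<N}$.

**Lemma 3.1.** *Suppose that $(M_j)$ is AT($r$), and let $\epsilon>0$. For all large $N$ there are independent random pairs $(s,w)$ and $(s',v)$, where $s,s'$ are states and $v,w\in\mathbf Z^{[k,N)}$, such that for every set $D$,*
$$\Pr\big((s,s',v+w)\in D\big)\le r\,\mathbf P(D)+\epsilon.\tag{7}$$

*Proof.* Put $Q=\{0,\dots,d\}^{[k,N)}$ and $\theta(\omega)=\sum\omega_jg(j)$. The coefficients of $M_{k,N}/n$ give the law $\bar{\mathbf P}$ of $(s_k,s_N,\theta(\omega))$.

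Take $V,W$ as in (F), with error $\eta$. One of the $r$ column-row products making up $VW/n$ has mass at least $(1-\eta)/r$. Normalizing it gives independent pairs $(s,q)$ and $(s',p)$, with $p,q\in\mathbf Z$, such that
$$\Pr\big((s,s',p+q)\in D\big)\le\frac{r(\bar{\mathbf P}(D)+\eta)}{1-\eta}\le r\bar{\mathbf P}(D)+\frac\epsilon5,$$
provided $\eta$ is small. In particular, $p+q\in\theta(Q)$ with probability at least $1-\epsilon/5$.

By (6), $\theta$ is injective on $Q+Q$; that is, it is a Freiman isomorphism of order two on $Q$. Let $\ell$ be its inverse on $\theta(Q)$, extended by $0$ elsewhere. Take independent copies $p_0,q_0$ of $p,q$. With probability at least $1-4\epsilon/5$, all four sums below lie in $\theta(Q)$, and then
$$\ell(p+q)=\ell(p+q_0)+\ell(p_0+q)-\ell(p_0+q_0).$$
Fix values of $p_0,q_0$ for which the conditional probability is at least as large. Put $v=\ell(p+q_0)$ and $w=\ell(p_0+q)-\ell(p_0+q_0)$. $\bullet$

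**Theorem 3.2.** *Let $P$ be the cyclic permutation matrix of size $n\ge2$. The ergodic circulant sequence $M_j=\frac12(I+x^{3^j}P)$ is AT($n$) but not AT($n-1$).*

*Proof.* Ergodicity follows from (E), and AT($n$) from (F). Condition (6) holds with $k=0$ and $d=1$. Label the states by $\mathbf Z_n$, and write $\langle v\rangle_S=\sum_{j\in S}v_j\bmod n$, omitting $S$ for the full sum. Under $\mathbf P$, the digits $\omega_j$ are independent fair bits, $s_0$ is uniform and independent of them, and $s_N=s_0+\langle\omega\rangle$.

Suppose that the sequence is AT($n-1$). Fix $L$ with $2^L\ge2n$, and apply Lemma 3.1 with $\epsilon=\eta^2$, where $\eta$ is small in terms of $n$. Let stars denote independent copies, and put $\Delta(\xi)=\Pr(\xi\ne\xi^*)$. Then $\xi$ has an atom of mass at least $1-\Delta(\xi)$. If $\xi$ is a function of several variables, $\Delta(\xi)$ is at most the sum of their values of $\Delta$.

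By (7), $s+\langle w\rangle=s'-\langle v\rangle$ with probability at least $1-\epsilon$. The two sides are independent, so
$$\Delta(s+\langle w\rangle)\le2\epsilon.$$

With probability at least $1-4\epsilon$, the vectors $v+w$, $v^*+w$, $v+w^*$, $v^*+w^*$ all have entries in $\{0,1\}$. The sum of two two-element sets of integers has at least three elements. So on this event no $j$ has both $v_j\ne v_j^*$ and $w_j\ne w_j^*$. Put
$$S=\{j:\Delta(v_j)\ge\eta\},\qquad S'=\{j:\Delta(w_j)\ge\eta\}.$$
Given $w,w^*$ that differ somewhere on $S$, the vectors $v,v^*$ differ at the first such index with probability at least $\eta$. Hence $\Delta(w|_S)\le4\epsilon/\eta=4\eta$. Similarly $\Delta(v|_{S'})\le4\eta$.

Fewer than $L$ indices lie outside $S\cup S'$. Otherwise the restriction of $v+w$ to $L$ of them would have an atom of mass at least $1-2L\eta$. But (7) bounds this mass by $(n-1)2^{-L}+\epsilon\le\frac12+\epsilon$. Therefore $\Delta(v|_{S^c})\le(4+L)\eta$.

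It follows that
$$\xi=s+\langle v+w\rangle_{S^c}=(s+\langle w\rangle)-\langle w\rangle_S+\langle v\rangle_{S^c}$$
has an atom of mass at least $1-2\epsilon-(8+L)\eta$. However, $s_0+\langle\omega\rangle_{S^c}$ is uniform under $\mathbf P$. So (7) bounds every atom of $\xi$ by $(n-1)/n+\epsilon$. This is a contradiction for small $\eta$. $\bullet$

Thus squaring can lower the least $r$ for which a sequence is AT($r$) from $n$ to $1$. Without a structural hypothesis, tensor powers need never be AT.

**Theorem 3.3.** *Let*
$$M_j=\frac12\begin{pmatrix}1&1\\1&x^{j!}\end{pmatrix}.$$
*Then $(M_j)$ is ergodic and AT(2), but $(M_j^{\otimes d})$ is not AT for any $d\ge1$.*

*Proof.* The first assertions follow from (E) and (F). Fix $d$ and take $k>4d$. Since $\sum_{i<j}i!\le2(j-1)!$, condition (6) holds for $(M_j^{\otimes d})$. The states $s_j\in\{0,1\}^d$ are independent and uniform, and $\omega_j$ is the dot product $s_j\cdot s_{j+1}$.

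Suppose that the sequence is AT, and apply Lemma 3.1 with $r=1$. Write $|s|$ for the number of ones in $s$, and adjoin two coordinates:
$$\omega_{k-1}=|s_k|,\quad\omega_N=|s_N|,\qquad (v_{k-1},w_{k-1})=(0,|s|),\quad(v_N,w_N)=(|s'|,0).$$
The extended vectors $v,w$ are independent. The law of $v+w$ is within $\epsilon$ of that of $\omega$ in total variation, measured as the largest discrepancy on an event.

Each pair $(\omega_j,\omega_{j+1})$, $k-1\le j<N$, has generating function $p(y,z)^d$, where $p$ is one of
$$\tfrac14(2+y+yz),\qquad\tfrac18(5+y+z+yz),\qquad\tfrac14(2+z+yz).$$
These are irreducible in $\mathbf R[y^{\pm1},z^{\pm1}]$, since a proper factorization of $a+by+cz+eyz$ would force $ae=bc$.

We claim that if $\epsilon$ is small enough, depending only on $d$, then the law of $(v_j,v_{j+1})$ is within $1/16$ of a translate of the law with generating function $p^l$, for some $0\le l\le d$.

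If not, there are one of the three polynomials $p$ and a sequence of independent pairs $\xi,\zeta\in\mathbf Z^2$ such that the law of $\xi+\zeta$ tends to $p^d$, while each $\xi$ violates the conclusion. Let $K$ be the finite support of $p^d$. By independence, we may translate $\xi$ and $\zeta$ by opposite vectors so that $\Pr(\xi\in K)\to1$. Then $\Pr(\zeta\in K-K)\to1$. Along a subsequence the two laws converge, and their limits give a factorization of $p^d$ into Laurent polynomials. Unique factorization makes the first limit a monomial times $p^l$. This contradiction proves the claim.

If $l=0$, both $v_j$ and $v_{j+1}$ have an atom of mass at least $15/16$. If $l\ge1$, the marginals of $p^l$ are binomial with parameter $1/2$ or $1/4$, so neither $v_j$ nor $v_{j+1}$ has an atom of mass greater than $13/16$. Hence the property of having an atom of mass greater than $7/8$ passes from $v_j$ to $v_{j+1}$.

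This property holds for $v_{k-1}=0$, and so it holds for $v_N$. But the law of $v_N=v_N+w_N$ is within $\epsilon$ of the binomial law with parameters $d$ and $1/2$. This is a contradiction. $\bullet$

**Example.** Commutativity cannot be dropped from the first assertion of Theorem 1.3 either. Let $(N_j)$ be any ergodic sequence that is not AT, and put
$$M_j=\begin{pmatrix}0&0\\N_j&I\end{pmatrix}\ \ (j\text{ even}),\qquad M_j=\begin{pmatrix}I&N_j\\0&0\end{pmatrix}\ \ (j\text{ odd}).$$
Each $M_j$ is a stochastic idempotent, and $M_{j+1}$ maps the range of $M_j$ to its own range by $N_{j+1}$. So $(M_j^{f(j)})=(M_j)\cong(N_j)$ for every $f\ge1$.

## 4 Perspective

An injective factor of type III is ITPFI exactly when its flow of weights is AT. This is the theorem of [CW1], combined with the classification of injective factors. An index two subfactor of an ITPFI factor need not be ITPFI [GH]. Theorem 2.4 shows that this failure disappears in the tensor square, for every inclusion of finite index.

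**Corollary 4.1.** *Let $\mathcal N\subset\mathcal R$ be factors of type III₀ with separable preduals, admitting a faithful normal conditional expectation of finite index. If either is ITPFI, then both $\mathcal N\bar\otimes\mathcal N$ and $\mathcal R\bar\otimes\mathcal R$ are ITPFI.*

*Proof.* Injectivity passes in both directions across an inclusion of finite index, so both factors are injective. By Hamachi and Kosaki [HK], their flows of weights have a common finite-to-one extension. This extension has finitely many ergodic components, and any one of them, $Y$, extends both flows. One of the two flows is AT, so $Y\otimes Y$ is AT by Theorem 2.4. By [CT], the flows of weights of the two tensor squares are factors of $Y\otimes Y$. They are therefore AT. $\bullet$

These results do not characterize the actions with AT tensor square. In particular, we do not know whether, for $k=2$, it suffices in Theorem 2.4 that $X\otimes X$, rather than $X$, be AT.
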